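\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{repthm}[1]
  {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Cardinal preserving embeddings and their derived ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A nontrivial elementary embedding \(j : V\to M\) is called \textit{cardinal preserving}
if every cardinal of \(M\) is a cardinal of \(V\).
Caicedo \cite{Caicedo} asked whether there can be one.
Goldberg ruled this out under the Ultrapower Axiom \cite{UA} and under a proper class of
strongly compact cardinals \cite[Theorem 6.6]{Combinatorial}.
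Goldberg and Thei \cite{GoldbergThei} refuted in ZFC the analogous embeddings from an inner model
into \(V\), and left Caicedo's question for \(j : V\to M\) open.
In \cite{Note}, Goldberg tentatively conjectured a negative answer and proved two theorems:
a cardinal preserving embedding yields the consistency of a strongly compact cardinal, and under
the Singular Cardinals Hypothesis (SCH), its target model is correct about cofinalities and
the continuum function.

Here we sharpen these theorems using one new fact: at each individual ordinal, a cardinal
preserving embedding agrees with one of its derived ultrapowers (Theorem \ref{Pointwise}).
The first consequence is that the second theorem needs no cardinal arithmetic hypothesis:
\begin{repthm}{Correct}
    If \(j : V\to M\) is cardinal preserving, then \(\cf^M(\alpha) = \cf(\alpha)\) for every ordinal
    \(\alpha\), and \((\rho^\iota)^M = \rho^\iota\) for all infinite cardinals \(\rho\) and \(\iota\).
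    In particular, \(M\) computes the continuum function correctly.
\end{repthm}
The second consequence concerns embeddings as in the axiom \(I_2\), that is, those with
\(V_\lambda\subseteq M\), where \(\lambda\) is the supremum of the critical sequence.
These preserve all cardinals below \(\lambda\), which makes them the natural candidates for
full cardinal preservation. For such embeddings we replace the consistency lower bound with a
contradiction, provided that \(2^\lambda\) is not too large. No large cardinals above \(\lambda\) are assumed.
\begin{repthm}{NoI2}
    Suppose \(j : V\to M\) is a nontrivial elementary embedding, \(\lambda\) is the supremum of its
    critical sequence, \(V_\lambda\subseteq M\), and \(2^\lambda < \lambda^{+\lambda}\).
    Then some cardinal of \(M\) below \(\lambda^{+\lambda^+}\) is not a cardinal of \(V\).
\end{repthm}
So under SCH, no \(I_2\)-embedding is cardinal preserving. This falls short of the full conjecture:
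we do not refute cardinal preserving embeddings for which \(V_\lambda\not\subseteq M\) or
\(2^\lambda > \lambda^{+\lambda}\).

\section{The proofs}
We work in ZFC, allowing \(j\) to appear in Separation and Replacement.
Throughout, \(j : V\to M\) is a nontrivial elementary embedding into a transitive class.
Its critical point is \(\kappa = \kappa_0\), and we set \(\kappa_{n+1} = j(\kappa_n)\) and
\(\lambda = \sup_n\kappa_n\). Thus \(j\) fixes \(\lambda\) and moves every ordinal in \([\kappa,\lambda)\).
Notation without a superscript is interpreted in \(V\), and \(<^*\) denotes eventual domination
of functions on \(\omega\).

For \(a\in M\), let
\[H_a = \{j(f)(a) : f\text{ is a function and }a\in \dom(j(f))\}.\]
This is an elementary substructure of \(M\) containing \(j[V]\cup\{a\}\).
Let \(k_a : M_a\to M\) be the inverse of its transitive collapse, and let \(j_a = k_a^{-1}\circ j\).
Then \(j_a\) is the ultrapower embedding of the ultrafilter derived from \(j\) using \(a\).
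That ultrafilter is countably complete, so \(M_a\) is closed under \(\omega\)-sequences.

For an ordinal \(\gamma\), the order type of \(H_a\cap j(\gamma)\) is \(j_a(\gamma)\).
Also, \(k_a(\gamma) = \gamma\) if and only if \(\gamma\in H_a\) and \(H_a\cap\gamma\) has order type \(\gamma\).
Since \(H_a\cup H_b\subseteq H_{(a,b)}\), finitely many requirements on \(a\) of the forms
``\(x\in H_a\)'' and ``\(k_a(\gamma) = \gamma\)'' can be met together whenever they can be met separately.

We use the tightness function from \cite{Note}.
\begin{defn}
    For an infinite cardinal \(\rho\), let \(t_j(\rho)\) be the minimum of \(|A|^M\) over all
    \(A\in M\) with \(j[\rho]\subseteq A\). We abbreviate \(t_{j_a}\) by \(t_a\).
\end{defn}
This function is nondecreasing, and \(\rho\leq t_j(\rho)\leq j(\rho)\).
We will cite two results. The first is stated in this form in \cite[Theorem 2.3]{Note}.
\begin{thm}[Ketonen, \cite{Ketonen}]\label{KetonenThm}
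    For every elementary embedding \(i : V\to N\) into a transitive class and every regular cardinal
    \(\delta\), \(t_i(\delta) = \cf^N(\sup i[\delta])\).\qed
\end{thm}
In particular, \(t_i(\delta)\) is regular in \(N\) and has cofinality \(\delta\) in \(V\).
\begin{thm}[{Shelah, \cite[Chapter II]{Shelah}}]\label{ScaleThm}
    If \(\nu\) is a singular cardinal of cofinality \(\omega\), there are an increasing sequence
    \(\langle\nu_n : n<\omega\rangle\) of regular cardinals with supremum \(\nu\) and a \(<^*\)-increasing
    cofinal sequence of length \(\nu^+\) in \(\prod_n\nu_n\).\qed
\end{thm}
The next lemma collects two standard facts about derived ultrapowers.
\begin{lma}\label{Derived}
    Let \(a\in M\).
    \begin{enumerate}
        \item If \(\rho\) is an infinite cardinal, then every subset of \(M_a\) of size at most \(\rho\)
        is contained in some \(B\in M_a\) with \(|B|^{M_a}\leq t_a(\rho)\).
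        \item If \(\delta\) is regular and \(\sup j[\delta]\in H_a\), then \(k_a(t_a(\delta)) = t_j(\delta)\).
        If moreover \(t_j(\delta) = \delta\), then \(t_a(\delta) = k_a(\delta) = \delta\).
    \end{enumerate}
    \begin{proof}
        For (1), let \(\bar a = k_a^{-1}(a)\). A nonempty such subset has the form
        \(\{j_a(f_\xi)(\bar a) : \xi<\rho\}\), where the functions \(f_\xi\) have a common domain.
        Take \(A\in M_a\) with \(j_a[\rho]\subseteq A\subseteq j_a(\rho)\) and \(|A|^{M_a} = t_a(\rho)\),
        and let \(B = \{j_a(\vec f\,)_\xi(\bar a) : \xi\in A\}\).

        For (2), an ordinal \(\xi\) satisfies \(k_a(\xi) < \sup j[\delta]\) exactly when
        \(\xi < j_a(\alpha)\) for some \(\alpha<\delta\). Hence \(k_a(\sup j_a[\delta]) = \sup j[\delta]\),
        and the first assertion follows from Theorem \ref{KetonenThm}.
        If \(t_j(\delta) = \delta\), then \(\delta\leq t_a(\delta)\leq k_a(t_a(\delta)) = \delta\).
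    \end{proof}
\end{lma}
The following lemma takes the place of SCH. Its proof combines Shelah's construction of good scales
\cite[Chapter II, Claim 1.3]{Shelah} with the argument that compactness excludes them,
as it appears in Bagaria--Magidor \cite{BagariaMagidor} and, for embeddings into \(V\), in \cite{GoldbergThei}.
\begin{lma}\label{NotDirected}
    Suppose \(j\) is cardinal preserving. Let \(\langle\eta_n : n<\omega\rangle\in M\) be a strictly increasing
    sequence of \(M\)-regular cardinals whose supremum \(\eta\) satisfies \(j(\eta) > \eta\).
    Then in \(M\), some subset of \(\prod_n\eta_n\) of size at most \(\eta^+\) is \(<^*\)-unbounded.
    \begin{proof}
        Assume not, and work first in \(M\). For each limit ordinal \(\beta<\eta^+\), fix a cofinal set
        \(c_\beta\subseteq\beta\) of size less than \(\eta\). By recursion on \(\alpha<\eta^+\), choose
        \(h_\alpha\in\prod_n\eta_n\) that is \(<^*\)-above every earlier \(h_\xi\) and also above each of the functions
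        \[n\mapsto \sup\{h_\xi(n) : \xi\in c_\beta\cap\alpha\}\qquad(\beta<\eta^+\text{ a limit}).\]
        This is possible because there are at most \(\eta^+\) of these functions, and each takes a value below
        \(\eta_n\) at all large \(n\).

        Now work in \(V\). The sequence \(\vec h\) is \(<^*\)-increasing and has the following property:
        \begin{itemize}
            \item[(\(*\))] For every limit \(\beta<\eta^+\) there are a cofinal \(c\subseteq\beta\) and a function
            \(m : c\to\omega\) such that \(h_\xi(n) < h_\alpha(n)\) whenever \(\xi<\alpha\) belong to \(c\) and
            \(n\geq m(\alpha)\).
        \end{itemize}
        By cardinal preservation, \(j(\eta^+) = j(\eta)^+\), which is regular and larger than \(\eta^+\).
        So \(\beta = \sup j[\eta^+]\) is less than \(j(\eta^+)\). Let \(\vec g = j(\vec h)\).
        By elementarity, there are \(c\) and \(m\) as in (\(*\)) for \(\vec g\) at \(\beta\).
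        Since \(\cf(\beta) = \eta^+\), we may shrink \(c\), keeping it cofinal, so that \(m\) has a constant value \(m_0\).

        Choose increasing sequences \(\langle\xi_i : i<\eta^+\rangle\) in \(c\) and
        \(\langle\alpha_i : i<\eta^+\rangle\) in \(\eta^+\) with \(\xi_i < j(\alpha_i) < \xi_{i+1}\).
        As \(\vec g\) is \(<^*\)-increasing, there are \(n\geq m_0\) and a set \(I\subseteq\eta^+\) of size \(\eta^+\)
        such that
        \[g_{\xi_i}(n) < g_{j(\alpha_i)}(n) < g_{\xi_{i+1}}(n)\quad\text{for all }i\in I.\]
        For \(i<i'\) in \(I\), this gives
        \[j(h_{\alpha_i}(n)) < g_{\xi_{i+1}}(n)\leq g_{\xi_{i'}}(n) < j(h_{\alpha_{i'}}(n)).\]
        Thus the \(h_{\alpha_i}(n)\) for \(i\in I\) are \(\eta^+\) distinct ordinals below \(\eta\), a contradiction.
    \end{proof}
\end{lma}
We can now compute \(t_j\) on regular cardinals. As in \cite[Theorem 2.7]{Note}, we begin with successors
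of cardinals of countable cofinality, but we use a scale where that proof uses cardinal exponentiation.
\begin{prp}\label{Tight}
    If \(j\) is cardinal preserving, then \(t_j(\delta) = \delta\) for every regular cardinal \(\delta\).
    \begin{proof}
        Let \(\nu\) be singular of cofinality \(\omega\). We first show that \(t = t_j(\nu^+)\) equals \(\nu^+\).
        If \(j(\nu) = \nu\), then \(j(\nu^+) = \nu^+\) and we are done. So assume \(j(\nu) > \nu\).
        Then \(j(\nu^+) = j(\nu)^+\) is regular and larger than \(\nu^+\), so \(a = \sup j[\nu^+]\) is less than
        \(j(\nu^+)\). Therefore \(t = \cf^M(a)\leq j(\nu)\).

        Take \(\langle\nu_n : n<\omega\rangle\) and \(\langle f_\alpha : \alpha<\nu^+\rangle\) as in
        Theorem \ref{ScaleThm}, and let \(s_n = \sup j_a[\nu_n]\).
        The sequence \(\langle s_n : n<\omega\rangle\) belongs to \(M_a\).
        The functions \(j_a(f_\alpha) = j_a\circ f_\alpha\) lie in \(\prod_n s_n\) and are \(<^*\)-cofinal there.
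        So the restriction of \(j_a(\vec f\,)\) to \(\sup j_a[\nu^+]\) witnesses in \(M_a\) that
        \((\prod_n s_n,<^*)\) has true cofinality \(\cf^{M_a}(\sup j_a[\nu^+])\).
        Replace each \(s_n\) by its cofinality in \(M_a\) and apply Theorem \ref{KetonenThm}. We find that
        \(M_a\) satisfies that \((\prod_n t_a(\nu_n),<^*)\) has true cofinality \(t_a(\nu^+)\).

        The cardinals \(t_a(\nu_n)\) of \(M_a\) are nondecreasing and have distinct cofinalities in \(V\), so they are
        strictly increasing. They are bounded by \(t_a(\nu^+)\), which has uncountable cofinality,
        so their supremum is less than \(t_a(\nu^+)\).
        Let \(\eta_n = k_a(t_a(\nu_n))\) and \(\eta = \sup_n\eta_n\).
        Applying \(k_a\) and Lemma \ref{Derived}(2), we see that \(\langle\eta_n : n<\omega\rangle\in M\), that
        \((\prod_n\eta_n,<^*)\) has true cofinality \(t\) in \(M\), and that
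        \[\nu\leq\eta < t\leq j(\nu)\leq j(\eta).\]
        Lemma \ref{NotDirected} now gives \(t\leq\eta^+\). As \(t\) is a cardinal, \(t = \eta^+\).
        So \(t\) is regular in \(V\), and hence \(t = \cf(t) = \nu^+\).

        Now let \(\delta\) be any regular cardinal. Then
        \[\delta\leq t_j(\delta)\leq t_j(\delta^{+\omega+1}) = \delta^{+\omega+1}.\]
        The only singular cardinal in this interval is \(\delta^{+\omega}\), and it is singular in \(M\).
        So \(t_j(\delta)\) is regular in \(V\), and hence equal to its cofinality \(\delta\).
    \end{proof}
\end{prp}
The key step is to pass from a cardinal to its index. The ultrapower \(M_a\) can only have more cardinals
than \(V\), while \(k_a\) can only move indices upward. If \(M\) counts cardinals correctly, this pins the index down.
\begin{lma}\label{KeyLma}
    Let \(\theta\) be an infinite cardinal with \(j(\theta) = \theta\), let \(\gamma\) be an ordinal, and let
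    \(\delta = \theta^{+\gamma+1}\). Suppose \((\theta^{+\gamma+1})^M = \delta\) and \(t_j(\delta) = \delta\).
    Then \(k_a(\gamma) = \gamma\) for \(a = \sup j[\delta]\).
    \begin{proof}
        By Lemma \ref{Derived}(2), \(k_a(\delta) = \delta\). Since \(k_a\circ j_a\) fixes \(\theta\), so does \(k_a\).
        Let \(\xi\) be such that \(\delta = (\theta^{+\xi})^{M_a}\).
        Since \((\theta^{+\xi})^{M_a}\leq\theta^{+\xi}\), we have \(\xi\geq\gamma+1\).
        Applying \(k_a\) gives \(\delta = (\theta^{+k_a(\xi)})^M\), so \(k_a(\xi) = \gamma+1\).
        As \(\xi\leq k_a(\xi)\), it follows that \(\xi = \gamma+1\) and \(k_a(\gamma) = \gamma\).
    \end{proof}
\end{lma}
\begin{thm}\label{Pointwise}
    Suppose \(j\) is cardinal preserving. For every ordinal \(\gamma\) there is \(a\in M\) with \(k_a(\gamma) = \gamma\).
    Consequently, for every ordinal \(\gamma\) there is an ultrafilter \(U\) derived from \(j\) with
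    \(j_U(\gamma) = j(\gamma)\).
    \begin{proof}
        The first assertion follows from Proposition \ref{Tight} and Lemma \ref{KeyLma} with \(\theta = \omega\).
        For the second, choose \(a\) such that \(k_a\) fixes \(j(\gamma)\).
        Then \(k_a(j_a(\gamma)) = j(\gamma) = k_a(j(\gamma))\), so \(j_a(\gamma) = j(\gamma)\).
    \end{proof}
\end{thm}
This allows us to transfer the covering properties of ultrapowers to \(M\).
The last paragraph of the next proof adapts an argument of Caicedo and Woodin; see \cite[Lemma 2.8]{Note}.
\begin{thm}\label{Correct}
    If \(j : V\to M\) is cardinal preserving, then \(\cf^M(\alpha) = \cf(\alpha)\) for every ordinal
    \(\alpha\), and \((\rho^\iota)^M = \rho^\iota\) for all infinite cardinals \(\rho\) and \(\iota\).
    In particular, \(M\) computes the continuum function correctly.
    \begin{proof}
        Let \(\alpha\) be a limit ordinal of cofinality \(\delta\). By Theorem \ref{Pointwise}, choose \(a\) with
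        \(k_a(\alpha) = \alpha\) and \(\sup j[\delta]\in H_a\).
        By Proposition \ref{Tight} and Lemma \ref{Derived}(2), \(t_a(\delta) = k_a(\delta) = \delta\).
        Applying Lemma \ref{Derived}(1) to a cofinal subset of \(\alpha\) of size \(\delta\), we obtain
        \(\cf^{M_a}(\alpha) = \delta\). Hence \(\cf^M(\alpha) = k_a(\delta) = \delta\).

        Next we show that \(t_j(\rho) = \rho\) also for singular cardinals \(\rho\). Let \(\delta = \cf(\rho)\), and choose
        \(a\) such that \(k_a(\rho) = \rho\) and \(H_a\) contains \(\sup j[\delta]\) and \(\sup j[\rho^+]\).
        Then \(t_a(\delta) = \delta\) and \(t_a(\rho^+) = k_a(\rho^+) = \rho^+\).
        Since \(k_a\) sends \((\rho^+)^{M_a}\) to \((\rho^+)^M = \rho^+\), we have \((\rho^+)^{M_a} = \rho^+\).
        For regular \(\mu<\rho\), the \(M_a\)-cardinal \(t_a(\mu)\) is at most \(\rho^+\) and has cofinality \(\mu\),
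        so it is at most \(\rho\).
        Thus \(j_a[\rho]\) is covered by \(\delta\) many sets in \(M_a\), each of \(M_a\)-cardinality at most \(\rho\).
        By Lemma \ref{Derived}(1), these sets all belong to some \(B\in M_a\) with \(|B|^{M_a}\leq\delta\).
        Let \(Z\) be the union of those members of \(B\) that have \(M_a\)-cardinality at most \(\rho\).
        Then \(k_a(Z)\) covers \(j[\rho]\) and has \(M\)-cardinality at most \(k_a(\rho) = \rho\).

        Finally, let \(\rho\) and \(\iota\) be infinite cardinals.
        Since \((\rho^\iota)^M\) is a cardinal that injects into \({}^\iota\rho\), it is at most \(\rho^\iota\).
        Conversely, take \(A\supseteq j[\rho]\) and \(B\supseteq j[\iota]\) in \(M\) with \(|A|^M = \rho\) and
        \(|B|^M = \iota\). The map \(f\mapsto j(f)\cap(B\times A)\) injects \({}^\iota\rho\) into the set of partial
        functions from \(B\) to \(A\) that lie in \(M\). So \(\rho^\iota\leq(\rho^\iota)^M\).
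    \end{proof}
\end{thm}
We turn to \(I_2\)-embeddings. For \(\alpha<\kappa\), we always have
\[\lambda^{+\alpha}\leq j(\lambda^{+\alpha}) = (\lambda^{+\alpha})^M\leq\lambda^{+\alpha},\]
so \(j\) fixes \(\lambda^{+\alpha}\) and \(M\) computes it correctly.
An \(I_2\)-embedding therefore preserves every cardinal below \(\lambda^{+\kappa}\), and any failure must occur higher up.

The ultrafilters supplied by Lemma \ref{KeyLma} may live far above \(\lambda\).
The next lemma replaces them with ultrafilters in \(V_\lambda\).
It is a simple variant of Silver's factorization of indecomposable ultrafilters \cite{Silver},
a tool also used in \cite{Combinatorial}.
\begin{lma}\label{Small}
    Suppose \(2^\lambda<\lambda^{+\kappa}\). For all \(a\in M\) and \(\gamma<\lambda^+\), there is \(b<\lambda\)
    such that \(j_a(\gamma)\leq j_b(\gamma)\).
    \begin{proof}
        We first show by induction on \(\alpha<\kappa\) that each ordinal below \(\lambda^{+\alpha}\) lies in \(H_b\)
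        for some \(b<\lambda\). Only the successor step needs proof.
        Given \(\zeta<\lambda^{+\alpha+1}\), fix a surjection \(e : \lambda^{+\alpha}\to\zeta+1\).
        Then \(\zeta = j(e)(\zeta')\) for some \(\zeta'<j(\lambda^{+\alpha}) = \lambda^{+\alpha}\),
        and \(\zeta\) lies in any \(H_b\) that contains \(\zeta'\).

        We may assume \(\gamma>0\). Fix \(X\) with \(a\in j(X)\).
        Since \(j(\gamma)<j(\lambda^+) = \lambda^+\), there are functions \(f_i : X\to\gamma\) such that
        \[H_a\cap j(\gamma) = \{j(f_i)(a) : i<\lambda\}.\]
        Define \(p : X\to{}^\lambda\gamma\) by \(p(x)(i) = f_i(x)\), and fix a surjection \(q : 2^\lambda\to{}^\lambda\gamma\).
        Then \(j(p)(a) = j(q)(\zeta)\) for some \(\zeta<j(2^\lambda) = 2^\lambda\).
        Choose \(b<\lambda\) with \(\zeta\in H_b\). For each \(i<\lambda\),
        \[j(f_i)(a) = j(q)(\zeta)(j(i))\in H_b.\]
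        So \(H_a\cap j(\gamma)\subseteq H_b\cap j(\gamma)\), and comparing order types finishes the proof.
    \end{proof}
\end{lma}
When \(V_\lambda\subseteq M\), the model \(M\) can bound all these small ultrapowers at once.
\begin{lma}\label{Bound}
    Suppose \(V_\lambda\subseteq M\). There is a function \(F : \lambda^+\to\lambda^+\) in \(M\) such that
    \(j_b(\gamma)\leq F(\gamma)\) for all \(b<\lambda\) and \(\gamma<\lambda^+\).
    \begin{proof}
        Since \(V_\lambda\subseteq M\), induction shows that every \(\kappa_n\) is inaccessible, so \(|V_\lambda| = \lambda\).
        Let \(\mathcal D\) be the set of countably complete ultrafilters that belong to \(V_\lambda\).
        It is computed in the same way by \(M\) and \(V\). Define
        \[F(\gamma) = \sup\{j_D(\gamma) : D\in\mathcal D\}\quad\text{for }\gamma<\lambda^+.\]
        If \(b<j(\kappa_n)\), then \(j_b\) is the ultrapower by an ultrafilter on \(\kappa_n\), so \(j_b(\gamma)\leq F(\gamma)\).

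        It remains to see that \(F\) maps into \(\lambda^+\) and belongs to \(M\).
        Fix \(0<\gamma<\lambda^+\) and an ultrafilter \(D\in\mathcal D\) on a set \(X\).
        As \((\lambda^+)^M = \lambda^+\), there is a surjection \(e : \lambda\to\gamma\) in \(M\).
        By countable completeness, every function from \(X\) to \(\lambda\) is bounded on a set in \(D\).
        So every function from \(X\) to \(\gamma\) agrees modulo \(D\) with \(e\circ f\) for some \(f\in V_\lambda\).
        There are only \(\lambda\) such compositions, and they all lie in \(M\).
        Hence \(j_D(\gamma)<\lambda^+\), and \(M\) computes \(j_D(\gamma)\) correctly.
        Since \(|\mathcal D|\leq\lambda\), we get \(F(\gamma)<\lambda^+\), and the definition of \(F\) yields the same
        function in \(M\).
    \end{proof}
\end{lma}
Together these lemmas put a club of closure points of \(j\) into \(M\).
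That is exactly what is needed for Woodin's proof of the Kunen inconsistency \cite[Theorem 23.12]{Kanamori}.
\begin{thm}\label{NoI2}
    Suppose \(j : V\to M\) is a nontrivial elementary embedding, \(\lambda\) is the supremum of its
    critical sequence, \(V_\lambda\subseteq M\), and \(2^\lambda < \lambda^{+\lambda}\).
    Then some cardinal of \(M\) below \(\lambda^{+\lambda^+}\) is not a cardinal of \(V\).
    \begin{proof}
        Assume not. Then for all \(\xi<\lambda^+\), we have \((\lambda^{+\xi})^M = \lambda^{+\xi}\), and so
        \(j(\lambda^{+\xi}) = \lambda^{+j(\xi)}\).

        Write \(2^\lambda = \lambda^{+\xi}\) with \(\xi<\lambda\). Then \((2^\lambda)^M = \lambda^{+j(\xi)}\)
        is a cardinal that injects into \(P(\lambda)\), so \(j(\xi)\leq\xi\).
        It follows that \(\xi<\kappa\), and so Lemma \ref{Small} applies.

        Let \(F\in M\) be as in Lemma \ref{Bound}. We claim that \(j(\gamma)\leq F(\gamma)\) for all \(\gamma<\lambda^+\).
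        Let \(\delta = \lambda^{+j(\gamma)+1}\). Then
        \[\lambda<t_j(\delta)\leq j(\delta)<\lambda^{+\lambda^+}.\]
        Every limit cardinal strictly between \(\lambda\) and \(\lambda^{+\lambda^+}\) has cofinality at most \(\lambda\) in \(M\).
        As \(t_j(\delta)\) is regular in \(M\), it is a successor cardinal, and so it equals its cofinality \(\delta\).
        By Lemma \ref{KeyLma} with \(\theta = \lambda\), there is \(a\) such that \(k_a\) fixes \(j(\gamma)\),
        and therefore \(j_a(\gamma) = j(\gamma)\). By Lemma \ref{Small}, there is \(b<\lambda\) with
        \[j(\gamma) = j_a(\gamma)\leq j_b(\gamma)\leq F(\gamma).\]
        This proves the claim.

        Let \(C\) be the set of \(\gamma<\lambda^+\) that are closed under \(F\).
        Then \(C\) is a club in \(\lambda^+\), it belongs to \(M\), and each of its elements is closed under \(j\).
        Partition \(\{\gamma<\lambda^+ : \cf(\gamma) = \omega\}\) into stationary sets
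        \(\langle S_\alpha : \alpha<\kappa\rangle\), and let \(\langle T_\alpha : \alpha<j(\kappa)\rangle\) be the image
        of this sequence under \(j\). In \(M\), the set \(T_\kappa\) is stationary in \(j(\lambda^+) = \lambda^+\),
        so there is \(\gamma\in C\cap T_\kappa\).
        This ordinal has cofinality \(\omega\), so \(j(\gamma) = \sup j[\gamma] = \gamma\), and \(\gamma\in S_\alpha\) for
        some \(\alpha<\kappa\). But then \(\gamma\in j(S_\alpha) = T_\alpha\), which is disjoint from \(T_\kappa\).
        This is a contradiction.
    \end{proof}
\end{thm}
\begin{cor}[SCH]
    If \(j : V\to M\) is cardinal preserving, then \(V_\lambda\not\subseteq M\), and
    \(j[\delta]\notin M\) for some \(\delta<\lambda\).
    \begin{proof}
        By Theorem \ref{Correct}, every inaccessible cardinal of \(M\) is inaccessible, so by induction every
        \(\kappa_n\) is inaccessible. Thus \(\lambda\) is a strong limit cardinal, and SCH gives \(2^\lambda = \lambda^+\).
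        By Theorem \ref{NoI2}, \(V_\lambda\not\subseteq M\). Since each element of \(V_\lambda\) is coded by a bounded subset
        of \(\lambda\), there are \(\delta<\lambda\) and \(X\subseteq\delta\) with \(X\notin M\).
        As \(X\) can be computed from \(j(X)\) and \(j[\delta]\), it follows that \(j[\delta]\notin M\).
    \end{proof}
\end{cor}
Under SCH, then, a counterexample to Goldberg's conjecture would have a peculiar form.
Its target would cover every \(j[\rho]\) by a set of size \(\rho\), and yet would omit \(j[\delta]\) itself for some
\(\delta<\lambda\). Can this be ruled out? The other remaining case is \(2^\lambda>\lambda^{+\lambda}\).
The bound on \(2^\lambda\) enters only through Lemma \ref{Small}, and we do not know whether it can be dropped
from Theorem \ref{NoI2}.

\end{document}
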